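# A short proof of the Gaussian limit for the maximum of a strongly correlated Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Muirhead showed that the maximum of a Gaussian field with slowly decaying, asymptotically flat covariance is asymptotically Gaussian. We give a short proof from Slepian's inequality and Gaussian isoperimetry. A random splitting produces two separated sets with almost the same maximum. After suitable multiples of the spatial average are subtracted, the two maxima are still almost equal but are negatively correlated, so both are almost constant. The proof also covers covariances that do not tend to zero. An example shows that a local condition, implicit in the original proof, cannot be omitted for non-stationary fields on $\mathbb R^d$.

## 1. Introduction

Let $T$ be $\mathbb Z^d$ or $\mathbb R^d$. Let $f$ be a centred Gaussian field on $T$ with continuous sample paths, unit variance and covariance $K$. Write
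$$\Lambda_R=[0,R]^d\cap T,\qquad M(S)=\max_S f,\qquad M_R=M(\Lambda_R),$$
and let $Y_R$ be the average of $f$ over $\Lambda_R$, with respect to counting or Lebesgue measure. The hypotheses of Li and Muirhead [LM] are the following.

**(H1)** $K(x,y)\log|x-y|\to\infty$ as $|x-y|\to\infty$.

**(H2)** (Asymptotic flatness.) $K(x,y)\sim w(|x-y|)$ as $|x-y|\to\infty$, where for every $\eta>0$ there is $\beta>0$ such that
$$\limsup_{v\to\infty}\ \sup_{u\in[v^{-\beta},1]}\Big|\frac{w(uv)}{w(v)}-1\Big|\le\eta .$$

We also use a local condition. It holds automatically for every field on $\mathbb Z^d$ and every stationary field on $\mathbb R^d$, since its left side is then bounded.

**(L)** $\displaystyle\max_{z\in\mathbb Z^d\cap[0,R]^d}\mathbb E M(z+\Lambda_1)=o(\sqrt{\log R})$.

**Theorem.** *Under (H1), (H2) and (L), as $R\to\infty$,*
$$\operatorname{Var}Y_R\sim w(R)\qquad\text{and}\qquad \operatorname{Var}(M_R-Y_R)=o(w(R)).$$
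*Consequently $\operatorname{Var}M_R\sim w(R)$ and, since $Y_R$ is a centred Gaussian variable,*
$$\frac{M_R-\mathbb EM_R}{\sqrt{w(R)}}\ \Longrightarrow\ N(0,1).$$

The last assertion is the main theorem of [LM] (Theorem 1.3 there), with the same centring and scaling.

**About (L).** This condition is not printed in [LM, Theorem 1.3], but the proof there relies on something stronger. Its Lemma 3.4 asserts that $M(x+\Lambda_r)/\sqrt{2d\log r}\to1$ in probability, uniformly in $x$. For one fixed large $r$, this bounds the medians of $M(x+\Lambda_r)$ uniformly in $x$. By Gaussian concentration the means are bounded too, which implies (L). In Section 5 we show that the printed statement is false without a local condition. So (L) is a correction to the statement, and it excludes no field to which the original proof applies.

### Previous work

For stationary sequences, Berman [Be] proved a Gumbel limit when $K(n)\log n\to0$. Mittal and Ylvisaker [MY1, MY2] proved a Gaussian limit when $K(n)\log n\to\infty$, under monotonicity assumptions. McCormick [Mc] and Ho and McCormick [HM] obtained it by subtracting the sample mean, assuming that
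$$\frac1n\sum_{k\le n}|K(k)-K(n)|=o(1/\log n).$$
This condition does not follow from (H1) and (H2).

To our knowledge, the only earlier proof under (H2) is that of [LM]. It compares two variances.

- The variance of the first Wiener chaos component of $M_R$ is bounded below, using a formula for that component in terms of the maximiser.
- The variance of $M_R$ is bounded above by Chatterjee's method [C], which uses an Ornstein–Uhlenbeck interpolation formula and hypercontractivity.

Both bounds need a delocalisation estimate for the maximiser, deduced from Gaussian concentration and an extension of Pickands' growth theorem. Working with the maximiser also requires a uniqueness theorem, a discretisation, and a perturbation argument for degenerate fields. One could quote the variance bounds of Chatterjee [C] or Tanguy [T] in place of part of this, but they rest on the same interpolation and hypercontractivity argument.

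### What is new

The proof in Section 3 uses only Slepian's inequality and Gaussian concentration in its isoperimetric form. It has no chaos projection, interpolation formula or hypercontractive estimate. It never refers to the maximiser, so it needs no uniqueness, discretisation or perturbation argument, and it treats $\mathbb Z^d$ and $\mathbb R^d$ together.

It also gives slightly more. It identifies the Gaussian fluctuation of $M_R$ as the spatial average. It covers $K\not\to0$ as well (Section 4), a case allowed by the statement in [LM] but not by its Lemma 3.4.

Several ingredients have precedents. Subtracting the average comes from [Mc, HM], and the comparison of means in Step 2 also underlies [LM, Lemma 3.5]. Deducing concentration from the closeness of two maxima is in the spirit of Dekking and Host [DH]. For independent variables, Boucheron and Thomas [BT] bound the variance of a maximum through the top spacing and the hazard rate. The new step is to combine a random splitting with a shift that makes the two halves negatively correlated.

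## 2. Two classical tools

Let $\Psi(a)=\mathbb P(N(0,1)>a)$.

**Gaussian isoperimetry and concentration** [Bo, ST, TIS]. Let $g$ be a continuous centred Gaussian field on a compact set, with $\operatorname{Var}g(x)\le\sigma^2$ for all $x$. Let $G=F(g)$, where $F$ is $1$-Lipschitz for the supremum norm. Then for $s\ge0$,
$$\mathbb P(G>0)=\Psi(a)\quad\Longrightarrow\quad\mathbb P(G>\sigma s)\le\Psi(a+s),\tag{1}$$
$$\mathbb P(G-\mathbb EG>\sigma s)\le e^{-s^2/2}.\tag{2}$$
For $N$ such variables, integrating the union bound from (2) over $s\ge\sqrt{2\log N}$ gives
$$\mathbb E\max_{i\le N}G_i\le\max_{i\le N}\mathbb EG_i+\sigma\big(\sqrt{2\log N}+2\big).\tag{3}$$

**Slepian's inequality** [S]. Let $X,X'$ be centred Gaussian vectors with the same variances and with $\mathbb EX_iX_j\le\mathbb EX_i'X_j'$ for all $i,j$. Then, for all real $u_i$,
$$\mathbb P(X_i\le u_i\text{ for all }i)\le\mathbb P(X'_i\le u_i\text{ for all }i).$$
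We use two standard consequences.

**(S1)** *If $N$ jointly Gaussian standard variables have pairwise covariances at most $\delta\in[0,1)$, their expected maximum is at least $(1-o(1))\sqrt{2(1-\delta)\log N}$ as $N\to\infty$.*

To see this, compare with $\sqrt\delta\,Z_0+\sqrt{1-\delta}\,Z_i$, where the $Z_i$ are independent standard Gaussians.

**(S2)** *Let $g,g'$ be jointly Gaussian, centred, continuous fields on compact sets. If $\operatorname{Cov}(g(x),g'(y))\le0$ for all $x,y$, then $U=\max g$ and $U'=\max g'$ satisfy $\operatorname{Cov}(U,U')\le0$.*

To see this, compare with independent copies of $g$ and $g'$, on finite sets increasing to dense ones. This gives $\mathbb P(U\le s,U'\le t)\le\mathbb P(U\le s)\mathbb P(U'\le t)$. By Hoeffding's identity, the left side minus the right side integrates over $(s,t)\in\mathbb R^2$ to $\operatorname{Cov}(U,U')$.

## 3. Proof of the theorem

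In this section we assume that $K(x,y)\to0$ as $|x-y|\to\infty$. This is used only in Step 2 and is removed in Section 4. Write $Y=Y_R$ and $w=w(R)$, and take $R$ large throughout.

### Step 1. The average

For every $\eta>0$ there is $\beta\in(0,1)$ such that, for large $R$,
$$|K(x,y)-w|\le\eta w\qquad\text{whenever } R^{1-\beta}\le|x-y|\le\sqrt d\,R.\tag{4}$$
Indeed, apply (H2) at $v=\sqrt d\,R$ with a smaller tolerance, and decrease the resulting $\beta$. Then both $w(|x-y|)/w(v)$ and $w(R)/w(v)$ are close to $1$. By (H1) and (4), $w\log R\to\infty$.

For any $x\in\Lambda_R$, the proportion of $\Lambda_R$ within distance $R^{1-\beta}$ of $x$ is $O(R^{-\beta})=o(w)$. Since $|K|\le1$ and $\eta$ is arbitrary, averaging (4) over $y$, and then over $x$, gives
$$\operatorname{Cov}(f(x),Y)\sim w\ \text{ uniformly in }x\in\Lambda_R,\qquad\operatorname{Var}Y\sim w.\tag{5}$$

### Step 2. Slabs

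Fix $\varepsilon\in(0,1)$ and take $\beta$ from (4) with $\eta=\varepsilon^2/2$. The positive constants $c,c',C$ below may depend on $\varepsilon$ but not on $R$.

Let $n=\lfloor R^\beta/4\rfloor$ and $\ell=R/(4n)$, so that $\ell\ge R^{1-\beta}$ and $\ell\sim R^{1-\beta}$. Cut $\Lambda_R$ into the slabs
$$B_i=\{x\in\Lambda_R:(i-1)\ell\le x_1\le i\ell\},\qquad 1\le i\le4n.$$
We claim that for every slab $B$ and every union $S$ of $n$ distinct slabs,
$$\mathbb EM(S)-\mathbb EM(B)\ge c\sqrt{\log R}.\tag{6}$$

The slab $B$ is covered by $O(R^{d-\beta})$ of the unit cubes in (L). So (3) and (L) give
$$\mathbb EM(B)\le\big(\sqrt{2(d-\beta)}+o(1)\big)\sqrt{\log R}.$$
Put $\delta=\beta/(2d)$ and choose an integer $L\ge1$ such that $K(x,y)\le\delta$ for $|x-y|\ge L$. The set $S$ contains at least a constant times $R^d$ points of $L\mathbb Z^d$. So (S1) gives
$$\mathbb EM(S)\ge\big(\sqrt{2(d-\beta/2)}-o(1)\big)\sqrt{\log R}.$$
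Both estimates are uniform in $B$ and $S$, and (6) follows.

### Step 3. A slab that beats $S$ does so only narrowly

For $B$ and $S$ as in Step 2, we claim that
$$\mathbb E\big(M(B)-M(S)\big)_+^2\le\frac{C}{\log R}\ \mathbb P\big(M(B)>M(S)\big).\tag{7}$$

The variable $G=(M(B)-M(S))/2$ is a $1$-Lipschitz function of $f|_{\Lambda_R}$. By (2) and (6), $p=\mathbb P(G>0)\le R^{-c^2/8}$. We may assume $p>0$. Then $p=\Psi(a)$ with $a\ge c'\sqrt{\log R}$, because $\log\Psi(a)\sim-a^2/2$ as $a\to\infty$.

Shifting the Gaussian integral shows that $\Psi(a+s)\le e^{-as}\Psi(a)$ for $s\ge0$. Hence (1) gives
$$\mathbb EG_+^2=\int_0^\infty2s\,\mathbb P(G>s)\,ds\le p\int_0^\infty2se^{-as}\,ds=\frac{2p}{a^2},$$
which proves (7).

### Step 4. Two halves with almost the same maximum

Consider the $2n$ even-numbered slabs. Choose $n$ of them uniformly at random, independently of $f$. Let $S$ be their union and $S'$ the union of the other $n$.

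Given $f$, rank these $2n$ slabs in decreasing order of their maxima, breaking ties by index. The $j$-th slab can have maximum greater than $M(S)$ only if none of the first $j$ was chosen, which has probability at most $2^{-j}$. Summing over the even slabs $B$, we get
$$\sum_B\mathbb P\big(M(B)>M(S)\big)\le\sum_{j\ge1}2^{-j}=1.$$
Applying (7) conditionally on the choice of $S$ now gives
$$\mathbb E\big(M(S')-M(S)\big)_+^2\le\sum_B\mathbb E\big(M(B)-M(S)\big)_+^2\le\frac C{\log R}.$$
The same holds with $S$ and $S'$ exchanged. Therefore some *deterministic* splitting, which we now fix, satisfies
$$\mathbb E\big(M(S)-M(S')\big)^2\le\frac{2C}{\log R}=o(w).\tag{8}$$

### Step 5. Making the halves negatively correlated

If $x\in S$ and $y\in S'$, then $|x-y|\ge\ell\ge R^{1-\beta}$. So $K(x,y)\le(1+\varepsilon^2/2)w$ by (4). By (5), uniformly in such $x$ and $y$,
$$\operatorname{Cov}\big(f(x)-(1+\varepsilon)Y,\ f(y)-(1-\varepsilon)Y\big)=K(x,y)-\big(1+\varepsilon^2+o(1)\big)w\le0 .$$
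By (S2), the variables
$$U=M(S)-(1+\varepsilon)Y,\qquad U'=M(S')-(1-\varepsilon)Y$$
have $\operatorname{Cov}(U,U')\le0$. Their difference is $M(S)-M(S')-2\varepsilon Y$, so (5) and (8) give
$$\operatorname{Var}U+\operatorname{Var}U'\le\operatorname{Var}(U-U')=\big(4\varepsilon^2+o(1)\big)w.$$
Thus $M(S)-Y=U+\varepsilon Y$ and $M(S')-Y=U'-\varepsilon Y$ each have standard deviation at most $(3\varepsilon+o(1))\sqrt w$.

The same argument applies to the odd-numbered slabs. Hence $M_R-Y=\max(V_1,V_2,V_3,V_4)$, where each $V_i$ has variance at most $(9\varepsilon^2+o(1))w$. Since $|\max_iV_i-\max_i\mathbb EV_i|\le\max_i|V_i-\mathbb EV_i|$,
$$\operatorname{Var}(M_R-Y)\le\sum_{i=1}^4\operatorname{Var}V_i\le\big(36\varepsilon^2+o(1)\big)w.$$
As $\varepsilon$ was arbitrary, the theorem follows. ∎

**Remark.** Li and Muirhead note that the relation between the average and their best linear approximation $Q_1(M_R)$ is unclear in general. Under our hypotheses the two agree to leading order. Indeed, $Q_1(M_R)-Y_R$ is the orthogonal projection of $M_R-\mathbb EM_R-Y_R$ onto the closed linear span of $f$, so its variance is $o(w(R))$.

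## 4. Covariances that need not tend to zero

We now drop the assumption $K\to0$. First we show that $w$ has a limit.

Step 1 applies uniformly to translates of the box. So the average of $f$ over any translate of $\Lambda_r$ has variance $(1+o(1))w(r)$ as $r\to\infty$. For fixed $r$, (4) shows that the averages over $\Lambda_r$ and $\Lambda_r+\lfloor v/2\rfloor e_1$ have covariance asymptotic to $w(v)$ as $v\to\infty$. By Cauchy–Schwarz,
$$\limsup_{v\to\infty}w(v)\le\liminf_{r\to\infty}w(r).$$
Thus $w$, and with it $K$, tends to some $\rho\in[0,1]$. By (5), $\operatorname{Var}(f(x)-Y)\to1-\rho$ uniformly on $\Lambda_R$.

If $\rho=1$, apply (2) to $G=\pm\max_{\Lambda_R}(f-Y)$. This gives $\operatorname{Var}(M_R-Y)\to0$, as required.

If $\rho<1$, we only need to recover (6). Apply (3) to the maxima of $f-Y$ over the nonempty intersections of $B$ with the unit cubes. Subtracting $Y$ does not change any mean, and now $\sigma^2=1-\rho+o(1)$. In (S1), take $\delta=\rho+(1-\rho)\beta/(2d)$. The leading constants in the two estimates of Step 2 are then both multiplied by $\sqrt{1-\rho}$, so (6) still holds. Steps 3–5 are unchanged. ∎

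## 5. The local condition cannot be omitted

This section is not used in the proof of the theorem.

**Proposition.** *There is a continuous centred Gaussian process on $\mathbb R$ with unit variance that satisfies (H1), (H2) and $K\to0$, and for which $b_R(M_R-a_R)$ does not converge in law to $N(0,1)$ for any choice of $a_R,b_R$.*

*Proof.* Let $h$ be a centred stationary Gaussian process with covariance $r(t)=(\log(e+|t|))^{-1/2}$. This is a covariance by Pólya's criterion, and $h$ can be taken continuous because $1-r(t)=O(|t|)$.

For $k\in\mathbb Z$ put $N_k=4^{|k|+1}$ and $J_k=[k,k+1/N_k]$. Take standard Gaussian vectors $\xi_k\in\mathbb R^2$ and $\zeta_k\in\mathbb R^{N_k}$, independent of each other and of $h$. Let $(u_k,v_k)$ be a continuous map of $J_k$ onto the product of unit spheres $\mathbb S^1\times\mathbb S^{N_k-1}$, that is, a space-filling curve. Define
$$q(x)=\frac{\langle u_k(x),\xi_k\rangle+\langle v_k(x),\zeta_k\rangle}{\sqrt2},\qquad x\in J_k.$$
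On each gap $[a,b]$ between consecutive intervals, set $q(x)=q(a)\cos\theta+q(b)\sin\theta$ with $\theta=\frac\pi2\frac{x-a}{b-a}$. Then $q$ is a continuous centred Gaussian process with unit variance, and its values at distance at least $3$ are independent.

Let $f=(h+q)/\sqrt2$. Its covariance equals $r(x-y)/2$ for $|x-y|\ge3$, so (H1), (H2) and $K\to0$ all hold.

Let $R_k=k+1/N_k$ and $k\to\infty$. Since $\mathbb E\big||\zeta_j|-\sqrt{N_j}\big|$ is bounded in $j$,
$$\max_{J_k}q=\frac{|\xi_k|+|\zeta_k|}{\sqrt2}=\sqrt{N_k/2}+O_{\mathbb P}(1),\qquad
\max_{J_0\cup\dots\cup J_{k-1}}q\le\tfrac12\sqrt{N_k/2}+O_{\mathbb P}(k).$$
The maximum of $|q|$ over the gaps in $[0,R_k]$ and the maximum of $|h|$ over $[0,R_k]$ both have mean $O(k)$. Hence $M_{R_k}=M(J_k)$ with probability tending to one.

By stationarity and continuity, the oscillation of $h$ on $J_k$ tends to zero in probability. Also $|\zeta_k|-\sqrt{N_k}\Rightarrow N(0,1/2)$. Therefore
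$$2M_{R_k}-\sqrt{N_k}=|\xi_k|+\big(|\zeta_k|-\sqrt{N_k}\big)+\sqrt2\,h(k)+o_{\mathbb P}(1)\ \Longrightarrow\ |\xi_0|+\sqrt{5/2}\,Z,$$
where $Z$ is a standard Gaussian independent of $\xi_0$. The limit has third cumulant $(\pi-3)\sqrt{\pi/2}\ne0$, so it is not Gaussian. By the convergence of types theorem, no affine normalisation of $M_{R_k}$ converges to $N(0,1)$. ∎
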